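\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}\nolimits}
\newcommand{\Var}{\mathop{\mathrm{Var}}\nolimits}
\newcommand{\RE}{\mathop{\mathrm{Re}}\nolimits}
\newcommand{\dw}{\frac{d\omega}{2\pi}}
\begin{document}
\begin{frontmatter}
\title{Optimal quantum probes for fractional Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine, up to constant factors, how well the Hurst parameter $H$ of
fractional Brownian noise can be inferred with qubit probes. We consider $N$
qubits coupled with strength $\lambda$ to a single realization of the noise
for a time $T$, and allow ancillas, arbitrary control, intermediate
measurements and feedback. When entanglement is confined to groups of $k$
qubits, the problem is governed by the frequency
$\Omega=(\lambda\sqrt{Nk})^{1/(1+H)}$. For $T\Omega\geq1$ the largest quantum
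Fisher information is of order $T\Omega\,(1+\ln^2\Omega)$ if the coupling is
known, and of order $T\Omega$ if it is not. Full entanglement thus gains a
factor of order $N^{1/(2+2H)}$ over the best separable strategy. For the
discrimination of two values of $H$ by unrestricted probes, the smallest error
probability decays exponentially in $T$, at a rate of the order of the larger
of the two frequencies $\Omega$. A repeated two-pulse echo attains all these
orders. The converse bounds hold at finite time and require neither commuting
controls nor linear probe dynamics.
\end{abstract}
\end{frontmatter}

\section{Introduction}
Fluctuations with a power-law spectrum are found in many complex systems, and
the exponent of the power law is often the quantity of interest. The standard
model is fractional Brownian noise (fBn) \cite{Man68}, a nonstationary Gaussian
process whose paths have fractal dimension $2-H$, where $0<H<1$ is the Hurst
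parameter.

Paris \cite{Par14} proposed to infer $H$ from the dephasing of a qubit. He
considered one qubit that evolves freely and is then measured, and optimized
the interaction time numerically. He found that the probe performs well at weak
and at strong coupling, and poorly in between. In that scheme the information
from one realization of the noise stays bounded however long one waits, and two
values of $H$ cannot be told apart in one run with error probability below
$\frac14$.

In this paper we ask what the best possible probe can do. Dynamical control
\cite{Zwi16} and entanglement \cite{Ros15} are known to help in the
characterization of noise. The difficulty is to find a limit valid for all
strategies, since a probe with feedback can learn the past of a correlated noise
and use it to predict the future.

For memoryless noise such limits are known \cite{Hua24,Wan26,Bra26}. For
correlated noise there are general bounds based on quantum combs \cite{Kur24},
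which are evaluated numerically, and two lines of analytical work close to ours.
Ng et al.\ \cite{Ng16} bounded the quantum Fisher information for the parameters
of a Gaussian spectrum, and Sui and Tsang \cite{Sui26} gave a finite-time
version. Both assume that the covariance of the probe's generator does not
depend on the realization of the noise. This holds for commuting or linear
bosonic dynamics, but not in general for driven or monitored qubits. Wang, Brady,
Belliardo and Gorshkov \cite{Wan26} found the optimal scaling for estimating the
strength of $1/f^p$ noise when the control is a given sequence of simultaneous
$\pi$ pulses. They list the estimation of the exponent, and hypothesis testing,
as open problems. Limits of a different kind concern the tracking of a waveform
with known power-law spectrum \cite{Ber13}, and the estimation of $H$ from a
prescribed classical record \cite{Glo07,Bro18,Chi23}.

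Here we obtain matching upper and lower bounds over all adaptive protocols,
both for estimation, Eq.~(\ref{main1}), and for discrimination,
Eq.~(\ref{main2}). The attaining protocol is made of familiar parts, namely a
spin echo \cite{Cyw08} and Greenberger--Horne--Zeilinger (GHZ) states. The main
contribution is the proof that no protocol does better by more than a constant
factor in the information or in the error exponent.

Section \ref{s:mod} describes the noise and the protocols. Section \ref{s:geo}
introduces the figures of merit and derives two inequalities valid for general
Gaussian noise. Section \ref{s:qp} applies them to the estimation and
discrimination of $H$, and Section \ref{s:out} summarizes the results and the
questions left open.

\section{The physical model}\label{s:mod}
We write $\gamma=1+H$, $\alpha=2H+1\in(1,3)$ and
$\hat h(\omega)=\int h(t)e^{-i\omega t}dt$. The letters $c,C$ denote positive
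constants that may change from line to line. They depend only on $H$, or on the
two values of $H$ to be discriminated, and $X\asymp X'$ means
$cX'\leq X\leq CX'$.

For an even function $\sigma(\omega)$ and $t,s\geq0$ let
\begin{equation}\label{Ksig}
K[\sigma](t,s)=\int\dw\,\sigma(\omega)\,e_t(\omega)\overline{e_s(\omega)},
\qquad e_t(\omega)=e^{i\omega t}-1 .
\end{equation}
The fBn $B(t)$ is the centered Gaussian process with covariance
\begin{equation}
K_H=K[|\omega|^{-\alpha}]
=\frac{V_H}{2}\left(t^{2H}+s^{2H}-|t-s|^{2H}\right),
\qquad V_H=\frac1{\Gamma(\alpha)\sin\pi H}.
\end{equation}
This is the normalization of Ref.~\cite{Par14}. It fixes the unit of time,
since all the spectra cross at $\omega=1$. During $[0,T]$ the probe interacts
with one realization of the noise through the Hamiltonian
$\lambda B(t)Q$, where $Q=\sum_{i=1}^N\sigma_z^{(i)}$.

A \emph{protocol} divides $[0,T]$ into consecutive intervals $I_1,\dots,I_m$.
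During $I_j$ the probe evolves by $e^{-i\lambda x_jQ}$, with
$x_j=\int_{I_j}B(t)\,dt$. After each interval an arbitrary instantaneous
operation with finitely many outcomes acts on the probe and on noiseless
ancillas. It may depend on all previous outcomes. The number $m$ and the
dimension of the ancillas are finite but arbitrary, and none of our bounds
depends on them. For a kernel $L(t,s)$ we denote by $\mathsf L$ the matrix
$\mathsf L_{ij}=\int_{I_i}\int_{I_j}L$. Thus $x=(x_1,\dots,x_m)$ has covariance
$\mathsf K_H$, which is invertible because the functions $\int_{I_j}e_t\,dt$ are
linearly independent.

Let $k$ divide $N$. A protocol has \emph{depth} $k$ if the qubits form $N/k$
fixed groups of $k$, each with its own ancillas, the initial state is separable
across the groups, and all Kraus operators are tensor products over the groups.
This allows any local operations and classical communication. The final
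measurement may be collective. For $k=N$ there is no restriction at all. We set
\begin{equation}
\nu=Nk,\qquad \Omega=(\lambda\sqrt\nu)^{1/\gamma}.
\end{equation}

Keeping a record $r$ of every Kraus index, and of the pure product component of
the initial state, can only add information. In proving limits we therefore
assume that this is done. For given $x$, the state entering $I_j$ is then
described by a unit vector $\psi_j=\bigoplus_r\psi_{j,r}$, and
\begin{equation}\label{evol}
\psi_{j+1}=U_je^{-i\lambda x_jQ}\psi_j,\qquad \Psi=\psi_{m+1},\qquad
\rho=E\Big[\bigoplus_r|\Psi_r\rangle\langle\Psi_r|\Big].
\end{equation}
Here $U_j$ is an isometry that extends the record, $E$ is the average over the
noise, and $\rho$ is the output state. Every branch $\psi_{j,r}$ is a product
over the groups. The variance of $Q$ in a normalized branch is therefore at most
$(N/k)k^2=\nu$, as in the bounds of Ref.~\cite{Hyl12}.

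The protocol that will attain the limits is the following \emph{repeated echo}.
In a cycle of duration $\theta$, each group is prepared in the state
$(|0\rangle^{\otimes k}+|1\rangle^{\otimes k})/\sqrt2$ and receives $\pi$ pulses
at $\theta/4$ and $3\theta/4$. At the end of the cycle we test whether each group
is still in this state. We put $Y_j=0$ if all groups pass in cycle $j$, and
$Y_j=1$ otherwise. The statistic is $S=\sum_{j=1}^JY_j$, over $J$ consecutive
cycles.

The cycles are not independent, because they share one realization of the noise.
Let $f=1$ on the first and last quarter of $[0,1]$, $f=-1$ in between, and $f=0$
elsewhere. The cycle starting at $t_j$ accumulates the phase
$\varphi_j=\lambda\int f((t-t_j)/\theta)B(t)\,dt$. Since $\int f=\int tf=0$, we
have $|\hat f(\omega)|\leq\min(1,\omega^2)$ and
\begin{equation}
E[\varphi_j\varphi_l]=\lambda^2\theta^{2\gamma}\int\dw\,
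|\hat f(\omega)|^2|\omega|^{-\alpha}e^{i\omega(j-l)} .
\end{equation}
The $2\pi$-periodization of $|\hat f|^2|\omega|^{-\alpha}$ is bounded, because
$1<\alpha<3$. The variance $v$ of a phase and the operator norm of the covariance
matrix thus satisfy
\begin{equation}\label{cov}
v=A_H\lambda^2\theta^{2\gamma},\qquad \|\mathrm{Cov}(\varphi)\|\leq Cv,
\end{equation}
where $A_H=\int\dw|\hat f|^2|\omega|^{-\alpha}$ is positive and smooth in $H$.
The use of two vanishing moments to suppress long memory comes from classical
statistics \cite{Ist97}.

Given the noise, the $Y_j$ are independent, and $Y_j=0$ has probability
$q(\varphi_j)$, with
\[
q(\varphi)=\cos^{2N/k}(k\varphi)=\langle\cos M\varphi\rangle .
\]
The brackets average over $M$, which is $k$ times a sum of $2N/k$ independent
random signs. Hence $\langle M^2\rangle=2\nu$ and $\langle M^4\rangle\leq12\nu^2$.
Put $u=\nu v$. The mean $y(v)=EY_j=1-\langle e^{-M^2v/2}\rangle$ obeys
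\begin{equation}\label{mean}
y(v)\leq u,\qquad
v\,y'(v)=\tfrac v2\langle M^2e^{-M^2v/2}\rangle\geq u\,e^{-3u},
\end{equation}
by Jensen's inequality with the weight $M^2/2\nu$. Moreover
$|q'(\varphi)|\leq2\nu|\varphi|$. The law of total variance and the Gaussian
Poincar\'e inequality
$\Var h(\varphi)\leq\|\mathrm{Cov}(\varphi)\|\,E|\nabla h|^2$ \cite{Bou13} give
\begin{equation}\label{var}
\Var S\leq Jy+Cv\,J\,E[q'(\varphi_1)^2]\leq Ju\,(1+Cu).
\end{equation}

\section{Quantum information geometry for controlled probes exposed to
classical noise}\label{s:geo}
Let a dot denote the derivative along a direction in parameter space. The
symmetric logarithmic derivative $\Lambda$ solves
$\dot\rho=\frac12(\Lambda\rho+\rho\Lambda)$. The quantum Fisher information,
which is four times the Bures metric, is
$G=\Tr[\rho\Lambda^2]=\Tr[\dot\rho\Lambda]$. Every statistic $S$ of every
measurement satisfies \cite{Hel76,BC94}
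\begin{equation}\label{CR}
\dot{\bar S}^{\,2}\leq G\,\Var S,\qquad \bar S=ES,
\end{equation}
so a locally unbiased estimator has variance at least $1/G$. For two
equiprobable hypotheses the figure of merit is the Helstrom error probability
$P_e=\frac12(1-\frac12\|\rho_1-\rho_2\|_1)$.

We first bound $G$ for all protocols at once. In this Section $B$ may be any
continuous centered Gaussian process whose covariance $K$ depends smoothly on the
parameters, with $\mathsf K$ invertible. Suppose that $D_s$ and $D'_s$ are
centered mean-square continuous processes, jointly Gaussian with $B$, and that
$\Phi$ is a symmetric kernel, such that
\begin{align}
&\dot K(t,s)=\Phi(t,s)+E[B(t)(D_s+D'_s)]+E[B(s)(D_t+D'_t)],\label{split}\\
&E[B(t)D_s]=0\quad\text{for }t\leq s.\label{causal}
\end{align}
The second condition says that $D_s$ cannot be predicted from the past of the
noise. Let $\|R\|$ be the operator norm on $L^2[0,T]$ of the kernel
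$R(s,t)=E[D_sD_t]$, and let
$\|\Phi\|_K^2=\Tr[(\mathsf K^{-1}\mathsf\Phi)^2]$. Then \emph{every protocol of
depth $k$ satisfies}
\begin{equation}\label{gen}
G\leq\frac12\|\Phi\|_K^2+4\lambda^2\nu
\left(\sqrt{T\|R\|}+\int_0^T\!\sqrt{E[D_s'^2]}\,ds\right)^2 .
\end{equation}
The division into a classical and a unitary term is the idea of purification and
extended-convexity bounds \cite{Esc11,Ali15,Ng16}. The new element is condition
(\ref{causal}). It plays for correlated noise the role of the Lindblad-span
condition in Markovian metrology \cite{Dem17,Zho18}.

To prove Eq.~(\ref{gen}), choose $\Lambda$ block diagonal in the record, hold it
fixed, and put $F(x)=\langle\Psi|\Lambda|\Psi\rangle$. This is a trigonometric
polynomial in $x$. Differentiating its Gaussian average gives
\[
G=\Tr[\dot\rho\Lambda]=\tfrac12\sum_{ij}\dot{\mathsf K}_{ij}\,
E[\partial_i\partial_jF].
\]
Gaussian integration by parts states that
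$E[z\,h(x)]=\sum_iE[zx_i]\,E[\partial_ih]$ for any centered $z$ jointly Gaussian
with $x$. We insert Eq.~(\ref{split}) and use this identity twice on the term
with $\Phi$ and once on the others. With $d_j=\int_{I_j}D_s\,ds$ and
$d'_j=\int_{I_j}D'_s\,ds$, the result is
\begin{equation}\label{stein}
G=E[\Sigma F]+\sum_jE[(d_j+d'_j)\,\partial_jF].
\end{equation}
Here $\Sigma=\frac12\big(x^{\mathsf T}\mathsf K^{-1}\mathsf\Phi\mathsf K^{-1}x
-\Tr[\mathsf K^{-1}\mathsf\Phi]\big)$, so that $E\Sigma^2=\frac12\|\Phi\|_K^2$.

Let $\bar Q_j$ multiply each branch of $\psi_j$ by the mean of $Q$ in that
branch, or by zero if the branch vanishes, and define
\[
\xi_j=U_me^{-i\lambda x_mQ}\cdots U_je^{-i\lambda x_jQ}\,(Q-\bar Q_j)\psi_j .
\]
For every $x$ we have $\|\xi_j\|^2\leq\nu$ and $\langle\Psi|\xi_j\rangle=0$.
Since $\bar Q_j$ is a real function of the earlier record, it commutes with the
later operations and with $\Lambda$. Therefore
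$\partial_j\Psi=-i\lambda(\xi_j+\bar Q_j\Psi)$ and
$\partial_jF=2\RE\langle\Lambda\Psi|{-i\lambda}\xi_j\rangle$. Equation
(\ref{stein}) becomes
\[
G=\RE E\Big\langle\Lambda\Psi\,\Big|\,\Sigma\Psi
-2i\lambda\sum_j(d_j+d'_j)\xi_j\Big\rangle .
\]
As $E\|\Lambda\Psi\|^2=G$ and each $\xi_j$ is orthogonal to $\Psi$, the
Cauchy--Schwarz inequality yields
\begin{equation}\label{cs}
G\leq E\Sigma^2+4\lambda^2E\Big\|\sum_j(d_j+d'_j)\xi_j\Big\|^2 .
\end{equation}

We now use causality. For $i\leq j$ the isometries from step $j$ onwards cancel
in $\langle\xi_i|\xi_j\rangle$, which thus depends only on
$x_{<j}=(x_1,\dots,x_{j-1})$. By Eq.~(\ref{causal}), $d_j$ is uncorrelated with
$x_{<j}$. Write $d_i$ as a linear function of $x_{<j}$ plus an uncorrelated
remainder $d_i^\perp$. The Gaussian pair $(d_i^\perp,d_j)$ is independent of
$x_{<j}$, so $E[d_id_j|x_{<j}]=E[d_i^\perp d_j]=E[d_id_j]$. Setting
$\xi(t)=\xi_j$ on $I_j$, we obtain
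\begin{align}
E\Big\|\sum_jd_j\xi_j\Big\|^2
&=\sum_{ij}E[d_id_j]\,E\langle\xi_i|\xi_j\rangle\notag\\
&=E\iint R(s,t)\,\langle\xi(s)|\xi(t)\rangle\,ds\,dt\leq\|R\|\,\nu T .
\label{fact}
\end{align}
The average factorizes exactly, even though the $\xi_j$ depend on the noise.
For $D'$ the triangle inequality gives
\[
\Big(E\big\|\textstyle\sum_jd'_j\xi_j\big\|^2\Big)^{1/2}
\leq\sqrt\nu\displaystyle\int_0^T\sqrt{E[D_s'^2]}\,ds .
\]
One more triangle inequality in Eq.~(\ref{cs}) proves Eq.~(\ref{gen}).

The Fisher information does not control exponentially small probabilities, so
discrimination needs a second tool. Fix a protocol and an outcome of the final
measurement, and now let $F(x)\in[0,1]$ be its probability given $x$. Each
derivative $\partial_j$ inserts the map $-i\lambda[Q,\cdot\,]$ into a composition
of channels. Channels contract the trace norm, so every derivative of $F$ of
order $l$ is bounded by $(2N\lambda)^l$. For any complex symmetric kernel $L$ the
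series
\begin{equation}\label{series}
p(L)=\sum_{l\geq0}\frac1{l!}
\Big(\tfrac12\sum_{ij}\mathsf L_{ij}\partial_i\partial_j\Big)^lF\,\Big|_{x=0}
\end{equation}
is therefore an entire function of $\mathsf L$, and
\begin{equation}\label{growth}
|p(L)|\leq\exp\Big(2N^2\lambda^2\iint_{[0,T]^2}|L(t,s)|\,dt\,ds\Big).
\end{equation}
If $L$ is a covariance, $p(L)$ is the probability of the outcome under the
corresponding Gaussian noise. This is checked on each of the exponentials that
make up $F$. In particular $p(0)$ is the probability in the absence of noise.

\section{Optimal quantum probes for fractional Gaussian processes}\label{s:qp}
We begin with two preliminary steps shared by both problems. The first is a
change of the unit of time. Put
\begin{equation}
\tau=\min(T,\Omega^{-1}),\qquad n=T/\tau,\qquad
\mu=\lambda\tau^\gamma,\qquad g=\mu\sqrt\nu=(\Omega\tau)^\gamma .
\end{equation}
By self-similarity, the problem with duration $T$ and coupling $\lambda$ is
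equivalent to the \emph{rescaled problem} with duration $n$ and coupling $\mu$.
We always have $n\geq1$ and $g\leq1$, and at least one of the two is an equality.

The second step is a count of the modes of the noise that fit in $[0,n]$. Let
$\mathcal H$ be the real Hilbert space of functions with
$z(-\omega)=\overline{z(\omega)}$ and norm
$\|z\|^2=\int\dw|\omega|^{-\alpha}|z|^2$. We represent the noise as
$B(t)=W(e_t)$, where $W$ is an isometry from $\mathcal H$ to centered Gaussian
variables. For a continuous integrable function $h$ put
$\|h\|_*^2=\int\dw|\omega|^\alpha|\hat h|^2$. If $h$ is real and this norm is
finite, Fourier inversion shows that $Z[h]=W(|\omega|^\alpha\overline{\hat h})$
satisfies
\begin{equation}\label{Z}
E\big[B(t)Z[h]\big]=h(t)-h(0),\qquad E\big[Z[h]^2\big]=\|h\|_*^2 .
\end{equation}

Let $z_1,\dots,z_m$ be an orthonormal basis of the span of the functions
$\int_{I_j}e_t\,dt$. In this basis the matrix of $K_H$ is the identity, and that
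of $K[\sigma]$ has entries $\langle z_i,|\omega|^\alpha\sigma z_j\rangle$. Define
the mode density
$\kappa(\omega)=\frac1{2\pi}|\omega|^{-\alpha}\sum_i|z_i(\omega)|^2$. We claim
that, for every partition of $[0,n]$,
\begin{equation}\label{modes}
\int\frac{1+\ln^2|\omega|}{1+\omega^2}\,\kappa(\omega)\,d\omega\leq Cn .
\end{equation}
Fix a smooth real function $\chi$ of compact support with $\chi=1$ on $[0,1]$,
and let $h_\omega(t)=(e^{i\omega t}-1)\chi(t/n)$. Since $h_\omega(0)=0$, for
$t\in[0,n]$ we have
$e_t(\omega)=h_\omega(t)=\int\frac{d\omega'}{2\pi}\hat h_\omega(\omega')e_t(\omega')$.
By linearity and the Cauchy--Schwarz inequality,
$|z(\omega)|\leq\|h_\omega\|_*\|z\|$ for every complex combination $z$ of the
$z_i$. The choice $z=\sum_i\overline{z_i(\omega)}z_i$ gives
\[
\sum_i|z_i(\omega)|^2\leq\|h_\omega\|_*^2
=n^{1-\alpha}\int\frac{ds}{2\pi}\,|s|^\alpha\,
|\hat\chi(s-n\omega)-\hat\chi(s)|^2 .
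\]
As $\hat\chi$ is a Schwartz function, the last integral is at most
$C|n\omega|^\alpha$ for $|n\omega|\geq1$ and at most $C|n\omega|^2$ for
$|n\omega|\leq1$. Hence $\kappa\leq Cn$ in the first range and
$\kappa\leq Cn|n\omega|^{2-\alpha}$ in the second. The first range contributes at
most $Cn$ to Eq.~(\ref{modes}). Because $\alpha<3$, the second contributes at most
$C(1+\ln^2n)\leq Cn$. This proves the claim.

\subsection{Estimation by quantum probes}
Let $G_H$ be the quantum Fisher information for $H$ when $\lambda$ is known. When
$\lambda$ is unknown, the Cram\'er--Rao bound contains instead $\tilde G_H$, the
minimum of $G$ over all directions in the $(H,\lambda)$ plane with $\dot H=1$.
Our first result is that, \emph{for all $T,\lambda>0$, all $N$ and all $k$ dividing
$N$, the suprema over protocols of depth $k$ satisfy}
\begin{equation}\label{main1}
\boxed{\;
\begin{aligned}
\sup G_H&\asymp\min\{T\Omega,(T\Omega)^{2\gamma}\}\,(1+\ln^2\tau),\\
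\sup\tilde G_H&\asymp\min\{T\Omega,(T\Omega)^{2\gamma}\}.
\end{aligned}\;}
\end{equation}
For $T\Omega\geq1$ these are $T\Omega(1+\ln^2\Omega)$ and $T\Omega$.

We work in the rescaled problem, with $\tau$ held fixed while the parameters vary.
A direction is described by
\[
a=\dot H,\qquad b=\dot\mu/\mu=\dot\lambda/\lambda+a\ln\tau .
\]
Absorbing the variation of $\mu$ into the covariance, we have
\begin{equation}
\dot K=(a\,\partial_H+2b)K_H=K\big[2(b-a\ln|\omega|)\,|\omega|^{-\alpha}\big].
\end{equation}
We shall show that every protocol has $G\leq Cng^2(a^2+b^2)$, and that one
protocol has $G\geq cng^2(a^2+b^2)$ for all $(a,b)$ simultaneously. Since
$ng^2=\min\{T\Omega,(T\Omega)^{2\gamma}\}$, Eq.~(\ref{main1}) follows by taking
$a=1$ and either setting $b=\ln\tau$ or minimizing over $b$. By homogeneity we may
assume $a^2+b^2=1$.

\paragraph{Upper bound for $n=1$}
Take $\Phi=0$, $D=0$ and $D'_s=W\big((b-a\ln|\omega|)e_s\big)$. Then
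$E[B(t)D'_s]=\frac12\dot K(t,s)$. For $s\leq1$ we have
$|e_s|\leq\min(2,|\omega|)$, so $E[D_s'^2]\leq C$. Equation (\ref{gen}) gives
$G\leq Cg^2$.

\paragraph{Upper bound for $g=1$}
The classical term of Eq.~(\ref{gen}) cannot carry the high frequencies, because
a fully resolved path determines $H$ exactly. We assign them to $D$ instead. Let
$\ell_H(t)=-\frac12V_Ht^{2H}e^{-t}$ for $t>0$ and $\ell_H(t)=0$ otherwise, so that
\begin{equation}\label{ell}
\hat\ell_H(\omega)=-\frac{(1+i\omega)^{-\alpha}}{2\sin\pi H}.
\end{equation}
For $\omega>0$ we have
$(1+i\omega)^{-\alpha}=\omega^{-\alpha}e^{-i\pi\alpha/2}(1-i/\omega)^{-\alpha}$,
and $\cos(\pi\alpha/2)=-\sin\pi H$. Hence
\[
2\RE\hat\ell_H=|\omega|^{-\alpha}[1+\epsilon_H(\omega)],\qquad
|\epsilon_H|+|\partial_H\epsilon_H|\leq C/|\omega|\quad(|\omega|\geq1).
\]
Define $\ell=(a\,\partial_H+2b)\ell_H$ and
$\phi=(a\,\partial_H+2b)\big(|\omega|^{-\alpha}-2\RE\hat\ell_H\big)$. From the last
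two displays,
\begin{equation}\label{est}
|\omega|^\alpha|\phi|\leq C\,\frac{1+\big|\ln|\omega|\big|}{1+|\omega|},\qquad
|\omega|^\alpha|\hat\ell|^2\leq C\,\frac{\ln^2(2+|\omega|)}{(1+|\omega|)^\alpha}.
\end{equation}
In particular $\|\ell\|_*\leq C$. The function $2\RE\hat\ell$ is the Fourier
transform of $\ell(t)+\ell(-t)$, and $\ell(0)=0$. Equation (\ref{Ksig}) thus gives
\[
\dot K(t,s)=K[\phi](t,s)+\ell(t-s)+\ell(s-t)-\ell(t)-\ell(s).
\]
By Eq.~(\ref{Z}), this is the decomposition (\ref{split}) with
\begin{align*}
&D_s=Z[\ell(\cdot-s)],\qquad D'_s=-e^{-s}Z[\ell],\\
&\Phi(t,s)=K[\phi](t,s)-\ell(t)(1-e^{-s})-(1-e^{-t})\ell(s).
\end{align*}
Condition (\ref{causal}) holds, because $E[B(t)D_s]=\ell(t-s)$ vanishes for
$t\leq s$.

It remains to bound the three terms of Eq.~(\ref{gen}). The process $D$ is
stationary with spectrum $|\omega|^\alpha|\hat\ell|^2$, so $\|R\|\leq C$ by
Eq.~(\ref{est}). Next, $\int_0^n\sqrt{E[D_s'^2]}\,ds\leq\|\ell\|_*\leq C$.
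Finally, $\|\cdot\|_K$ is the Hilbert--Schmidt norm in the basis $z_i$. Bessel's
inequality and Eqs.~(\ref{est}) and (\ref{modes}) give
\[
\|K[\phi]\|_K^2\leq\sum_j\big\||\omega|^\alpha\phi\,z_j\big\|^2
=\int|\omega|^{2\alpha}\phi^2\kappa\,d\omega\leq Cn .
\]
Since $\ell(t)=E[B(t)Z[\ell]]$ and $1-e^{-t}=E[B(t)Z[-e^{-|\cdot|}]]$, each of the
other two terms of $\Phi$ has rank at most one and norm at most
$\|\ell\|_*\|e^{-|\cdot|}\|_*$. This is finite because $\alpha<3$. With
$\mu^2\nu=1$, Eq.~(\ref{gen}) yields $G\leq Cn$.

\paragraph{Lower bound}
Run the repeated echo with $J=\lfloor n\rfloor\geq n/2$ cycles of duration
$\theta=\frac12$, followed by $J$ cycles of duration $\theta=\frac14$. In both
series $u=A_Hg^2\theta^{2\gamma}\asymp g^2\leq1$. Applying Eq.~(\ref{CR}) to the
count $S$ of either series, and using Eqs.~(\ref{cov})--(\ref{var}), we find
\[
G\geq\frac{Ju\,e^{-6u}}{1+Cu}\Big(\frac{\dot v}{v}\Big)^2
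\geq c\,ng^2\big[2b+a\,(2\ln\theta+\partial_H\ln A_H)\big]^2 .
\]
The linear forms in brackets for the two values of $\theta$ are independent. The
larger of their squares is therefore at least $c\,(a^2+b^2)$, and
Eq.~(\ref{main1}) is proved. The same lower bound holds for the classical Fisher
information of the two counts, so no other measurement is needed. As is usual in
local estimation, the cycle duration depends on the working point.

\medskip
We can now compare with earlier results. For one freely evolving qubit the phase
has variance $\beta=\lambda^2V_Ht^{2\gamma}/2\gamma$, and
$G_H=4(\partial_H\beta)^2/(e^{4\beta}-1)$ \cite{Par14}. (Our $\lambda^2$ is written
$\lambda$ in the formula for $\beta$ given there.) Since
$\beta\propto(\Omega t)^{2\gamma}$ and $\partial_H\ln\beta=2\ln t+\mathrm{const}$,
the maximum over $t$ is of order $1+\ln^2\Omega$. This accounts for the two
favorable regimes found in Ref.~\cite{Par14}. By Eq.~(\ref{main1}), the same qubit
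can extract a factor of order $T\Omega$ more information from one realization,
and no more. The function $\Omega(1+\ln^2\Omega)$ is increasing, so weak coupling
loses its advantage once time is counted as a resource. The logarithm is present
only if the coupling is known, as happens for classical high-frequency sampling
\cite{Bro18}.

Fresh realizations of the noise do not improve the order. Equation (\ref{main1})
implies $G_H\leq CT\Omega(1+\ln^2\Omega)$ for every $T>0$. By the chain rule for
the Fisher information, the same bound holds for a series of runs on independent
realizations, with fixed durations adding up to $T$, even if the outcomes of each
run are used to design the next.

For $T\Omega\geq1$, and apart from the logarithm, the optimal information grows
as $(Nk)^{1/2\gamma}$. It is of order $N^{1/2\gamma}$ for separable probes and
$N^{1/\gamma}$ for entangled ones. The second exponent agrees with the GHZ rate of
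Ref.~\cite{Wan26}, extrapolated to spatially uniform noise with $p=\alpha$.
Equation (\ref{main1}) shows that no control or feedback improves it. For the
spatially decaying correlations treated there, no scalable entanglement advantage
is found when $p>1$. For uniform noise there is an advantage $N^{1/2\gamma}$ at
every $H$, even over separable protocols with feedback and a collective final
measurement.

\subsection{Discrimination by quantum probes}
Let $H_1\neq H_2$ be equiprobable, and allow all protocols, $k=N$. Put
$\Omega_j=(N\lambda)^{1/(1+H_j)}$ and $\Omega_*=\max(\Omega_1,\Omega_2)$. Our second
result is that, \emph{for all $T,\lambda>0$ and all $N$, the infimum over protocols
satisfies}
\begin{equation}\label{main2}
\boxed{\;e^{-C(1+T\Omega_*)}\leq\inf P_e\leq2\,e^{-c\lfloor T\Omega_*\rfloor}.\;}
\end{equation}
The optimal error exponent is thus of order $\Omega_*$. It is set by the rougher
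noise when $N\lambda>1$ and by the smoother one when $N\lambda<1$. In particular,
one qubit and one realization suffice to go arbitrarily far below the value
$\frac14$ of Ref.~\cite{Par14}.

\paragraph{Upper bound}
Use $J=\lfloor T\Omega_*\rfloor$ echo cycles of duration $\vartheta/\Omega_*$, with
$\vartheta\in\{1,\frac12\}$. Now $q(\varphi)=\cos^2N\varphi$, and under $H_j$ the
mean of $S/J$ is
\[
y_j=\tfrac12(1-e^{-2u_j}),\qquad
u_j=A_{H_j}(\vartheta\,\Omega_j/\Omega_*)^{2+2H_j}.
\]
Both $u_j$ are at most $C$, and one of them is at least $c$. Between the two values
of $\vartheta$, the quantity $\ln(u_1/u_2)$ changes by $2|H_1-H_2|\ln2$. For one of
them its modulus is therefore at least $|H_1-H_2|\ln2$. For that value
$|y_1-y_2|\geq\Delta$, where $\Delta>0$ depends only on $H_1$ and $H_2$.

We decide by comparing $S/J$ with $(y_1+y_2)/2$. Let
$\bar y=1-J^{-1}\sum_lq(\varphi_l)$. An error under $H_j$ requires $S/J-\bar y$ or
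$\bar y-y_j$ to deviate by at least $\Delta/4$ in a given direction. By Hoeffding's
inequality, conditionally on the noise, the first event has probability at most
$e^{-J\Delta^2/8}$. For the second, recall that a function of standard Gaussian
variables with Lipschitz constant $\mathcal L$ exceeds its mean by $s$ with
probability at most $e^{-s^2/2\mathcal L^2}$ \cite{Bou13}. Since $|q'|\leq N$,
Eq.~(\ref{cov}) gives $\mathcal L^2\leq Cu_j/J\leq C/J$ for $\bar y$. The total
error probability is at most $2e^{-cJ}$.

\paragraph{Lower bound}
We show that the noise cannot suppress too strongly an outcome that is likely
without noise. Precisely, there is $\delta=\delta(H)>0$ such that, for every
protocol and every outcome,
\begin{equation}\label{key}
p(0)\leq e^{Cn}\,p(K_H)^\delta,\qquad n=\max(1,T\Omega).
\end{equation}
This is sufficient. Without noise, one of the two decisions has probability at
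least $\frac12$. Under the hypothesis for which that decision is wrong,
Eq.~(\ref{key}) shows that it still has probability at least
$e^{-C(1+T\Omega_*)}$.

To prove Eq.~(\ref{key}) we pass to the rescaled problem, where $N\mu\leq1$. We
construct an analytic family of kernels that joins zero to a noise comparable with
fBn. With $w=2+\omega^2$ and $\zeta$ complex, put
\begin{align}
&\sigma_\zeta(\omega)=w^{-\alpha/2}(1-w^{-\zeta}),\qquad
\eta_\zeta(t)=\int\dw\,\frac{\sigma_\zeta(\omega)}{\zeta}\,e^{i\omega t},\notag\\
&L_\zeta(t,s)=\zeta\left[\eta_\zeta(t-s)
-\frac{\eta_\zeta(t)\,\eta_\zeta(s)}{\eta_\zeta(0)}\right].
\end{align}
The function $\sigma_\zeta/\zeta=w^{-\alpha/2}\ln w\int_0^1w^{-s\zeta}ds$ is entire
in $\zeta$ and positive for real $\zeta$. It is integrable in $\omega$, together with
its first two $\omega$-derivatives, locally uniformly for $\RE\zeta>-H$. In that
half-plane $\eta_\zeta(t)$ is therefore analytic, and
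$|\eta_\zeta(t)|\leq C/(1+t^2)$ on compact sets.

Since $\eta_\zeta(0)>0$ on $[0,2]$, we can fix an open rectangle
$\mathcal U\supset[0,2]$, depending only on $H$, whose closure lies in the
half-plane and contains no zero of $\eta_\zeta(0)$. On this closure
$\iint_{[0,n]^2}|L_\zeta|\leq Cn$. By Eq.~(\ref{growth}), the analytic function
$P(\zeta)=p(L_\zeta)$ satisfies
\begin{equation}\label{P1}
P(0)=p(0),\qquad |P(\zeta)|\leq e^{Cn}\quad\text{on }\overline{\mathcal U}.
\end{equation}

We next show that
\begin{equation}\label{P2}
0\leq P(\zeta)\leq e^{Cn}\,p(K_H)\qquad\text{for }1\leq\zeta\leq2 .
\end{equation}
For such $\zeta$, let $X(t)$ be the stationary Gaussian process with spectrum
$\sigma_\zeta$. The noise $X(t)-X(0)$ has covariance $K'=K[\sigma_\zeta]$.
Conditioned on $X(0)=0$, it is centered with covariance $L_\zeta$. As $F\geq0$, it
suffices to compare the densities of $x$ under $K_H$, $K'$ and $L_\zeta$.

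First, $\varrho=|\omega|^\alpha\sigma_\zeta\leq1$, so $\mathsf K'\leq\mathsf K_H$.
The density under $K'$ is then at most $(\det\mathsf K_H/\det\mathsf K')^{1/2}$
times the density under $K_H$. Choose the basis $z_i$ so that it diagonalizes $K'$.
Jensen's inequality gives
\[
\ln\frac{\det\mathsf K_H}{\det\mathsf K'}
=-\sum_i\ln\langle z_i,\varrho z_i\rangle
\leq\int(-\ln\varrho)\,\kappa\,d\omega\leq Cn .
\]
The last step uses $-\ln\varrho\leq\frac\alpha2\ln(1+2/\omega^2)+2/w$ and
Eq.~(\ref{modes}).

Second, by Bayes' rule, conditioning on $X(0)=0$ multiplies the density of $x$ by
at most $(\Var X(0)/s_0^2)^{1/2}$, where $s_0^2=\Var(X(0)\,|\,x)$. Clearly
$\Var X(0)\leq C$. The residual $X(0)-E[X(0)|x]$ has the form $\int X\,d\varpi$ for a
signed measure $\varpi$ on $[0,n]$. Its total mass is one, because each $x_j$
involves only differences of $X$. Since $\sigma_\zeta\geq\frac12w^{-\alpha/2}$, the
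Cauchy--Schwarz inequality in the frequency domain gives
\[
1=\Big(\int\chi(t/n)\,d\varpi\Big)^2
\leq s_0^2\int\dw\,\frac{n^2|\hat\chi(n\omega)|^2}{\sigma_\zeta(\omega)}
\leq Cn\,s_0^2 .
\]
Conditioning thus costs at most a factor $C\sqrt n$, and Eq.~(\ref{P2}) follows.

We conclude with the two-constants theorem \cite{Ran95}. If a function analytic on
$\overline{\mathcal U}$ is bounded in modulus by $\mathcal M$, and by
$\varepsilon\mathcal M$ on $[1,2]$ with $\varepsilon\leq1$, then its modulus at $0$ is
at most $\varepsilon^\delta\mathcal M$. Here $\delta>0$ is the harmonic measure of the
slit $[1,2]$ in $\mathcal U\setminus[1,2]$, seen from $0$. By Eqs.~(\ref{P1}) and
(\ref{P2}) we may take $\mathcal M=e^{Cn}$ and $\varepsilon=p(K_H)$. This proves
Eq.~(\ref{key}), and with it Eq.~(\ref{main2}).

\section{Conclusions}\label{s:out}
We have found the optimal order of the quantum Fisher information and of the error
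exponent for the Hurst parameter of fractional Brownian noise, over all adaptive
protocols. In both problems the probe behaves as if it received one independent
sample in each time $1/\Omega$. Entanglement shortens this time by a fractional
power of the number of qubits. Ancillas, noncommuting control and feedback improve
on a repeated two-pulse echo by at most a constant factor. The inequalities
(\ref{gen}) and (\ref{growth}) do not use self-similarity and apply to other
Gaussian noises.

We have not determined the sharp constants, and ours are not uniform as $H$
approaches $0$ or $1$. Control and readout were taken to be ideal. The optimal error
exponent for a restricted depth $k<N$ remains open.

\end{document}
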